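\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hm}{\mathcal H^{d-1}}
\newcommand{\eps}{\varepsilon}

\title[The Ryu--Takayanagi formula at fixed bond dimension]{The Ryu--Takayanagi formula for random stabiliser tensor networks at fixed bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

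\begin{abstract}
We consider random stabiliser tensor networks on large portions of $\Z^d$, $d\ge2$, contracted by Bell measurements. The bond dimension is large but independent of the size of the network. We prove that the rescaled entanglement entropy of a boundary region converges to the value of a minimal surface problem with a deterministic, renormalised surface tension. The result covers arbitrary Lipschitz domains and disconnected regions, and it includes weakly monitored Clifford circuits of large local dimension. The main difficulty is that the entropy is given by the rank of a random linear system, with no underlying interface. We construct an interface from the solutions of this system and identify its cost by blow-up.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the leading order of the entanglement entropy of a random stabiliser tensor network when the network grows and the bond dimension stays fixed.

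\subsection*{Entanglement in tensor networks}
Let $V\subset\Z^d$ be finite. At each vertex of $V$ place a pure state of $2d$ qudits of dimension $D$, one for each incident edge. On every edge inside $V$, measure the two qudits in the Bell basis. This leaves a pure state on the set $\partial V$ of edges leaving $V$. For $A\subset\partial V$, let $S(A)$ be its entanglement entropy in units of $\log D$. One always has
\begin{equation}\label{eq:cut}
S(A)\le\min\{|\gamma| : \gamma\text{ is a set of edges separating $A$ from }\partial V\setminus A\}.
\end{equation}
For random tensors on a fixed graph, equality holds in the limit $D\to\infty$ \cite{HNQ,NW}. This is the tensor network form of the Ryu--Takayanagi formula \cite{RT}.

\subsection*{Minimal cuts in the continuum}
Now fix $D$, and let $V=N\Omega\cap\Z^d$, where $\Omega\subset\R^d$ is a domain and $N\to\infty$. Let $A_N\subset\partial V$ discretise a region $\Gamma\subset\partial\Omega$. The domain wall picture of the physics literature \cite{NRVH,JHN,VPYL,LF} predicts that the entropy is then governed by a functional
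\[
\cF(E)=\int_{\Omega\cap\partial^*E}\sigma(\nu_E)\,d\Hm+\int_{\partial\Omega}|\mathbf 1_E-\mathbf 1_\Gamma|\,\sigma(\nu_\Omega)\,d\Hm .
\]
Here $E\subset\Omega$ has finite perimeter, $\mathbf 1_E$ is understood as a trace on $\partial\Omega$, and the surface tension $\sigma$ depends only on the law of the tensors.

\subsection*{Random setup}
Let $D=p^m$ with $p$ prime, and regard a qudit as $m$ systems of dimension $p$. In this introduction the tensors are independent, uniformly distributed stabiliser states. Section~\ref{sec:setup} allows more general laws.

\subsection*{Main result: convergence in the scaling limit}
We prove the prediction for all sufficiently large $D$.

\begin{theorem}[Main result, special case]\label{thm:intro}
Let $d\ge2$, and let $D\ge D_0(d)$ be a prime power. There is a norm $\sigma$ on $\R^d$ with the following property. If $\Omega$ is a bounded Lipschitz domain and $\Gamma\subset\partial\Omega$ is relatively open with $\Hm$-negligible relative boundary, then
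\[
N^{1-d}S(A_N)\to\min_E\cF(E)\qquad\text{as }N\to\infty .
\]
The convergence holds in probability, and almost surely if $d\ge3$.
\end{theorem}

\subsection*{The effective surface tension}
The number $\sigma(\nu)$ is the entanglement per unit area between the two faces of a large flat slab with normal $\nu$. Counting edges as in \eqref{eq:cut} would give $|\nu|_1=\sum_i|\nu_i|$. We shall see that $\sigma(\nu)\to|\nu|_1$ as $D\to\infty$, whereas $\sigma(\nu)<|\nu|_1$ for each finite $D$. Thus \eqref{eq:cut} does not give the correct leading order.

\subsection*{Related work}
The formula for $D\to\infty$ is due to Hayden et al.\ \cite{HNQ}; see also Nezami and Walter \cite{NW} for stabiliser tensors. Yang, Li, Fisher and Chen \cite{YLFC} point out that these proofs do not apply when the lattice grows at fixed $D$, and they study that regime numerically. Replica descriptions are given in \cite{VPYL,LVFL}. The membrane picture was proposed for unitary circuits in \cite{NRVH,JHN}, and was developed for monitored circuits in \cite{LF,LVF}.

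The closest rigorous work at fixed $D$ is that of McGinley, Ho and Malz \cite{MHM}. For planar networks with Born probabilities, they bound the mean entropy from below by the free energy of a self-avoiding walk. This proves that the entropy is extensive, but it does not show that the rescaled entropy converges. Our Lemma~\ref{lem:inner} is a domain wall estimate in the same spirit. The step from such estimates to an exact limit rests on Lemma~\ref{lem:outer} and Section~\ref{sec:wedge}.

The classical analogue of Theorem~\ref{thm:intro} is the law of large numbers for maximal flows of Kesten \cite{Kes} and of Cerf and Th\'eret \cite{CT}. As in \cite{CT}, we approximate by polyhedra for the upper bound and use a covering argument for the lower bound. The latter is a form of the blow-up method \cite{FM,BMS}. In the classical problem the max-flow min-cut theorem supplies an interface. Here it has to be constructed.

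\subsection*{Structure of the paper}
Section~\ref{sec:setup} states the general theorem, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:sketch} outlines the argument. Sections~\ref{sec:algebra} and~\ref{sec:peierls} provide the algebraic and probabilistic tools. The surface tension is constructed in Section~\ref{sec:cell} and the interface in Section~\ref{sec:wedge}. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the two bounds. The appendices contain some lattice geometry and a variance estimate.

\section{General setup and main results}\label{sec:setup}

\subsection{Assumptions}
Let $W=\mathbb F_p^m\oplus\mathbb F_p^m$ carry its standard symplectic form $\omega$, and put $\ell=0\oplus\mathbb F_p^m$. For a finite vector space we write $\dim$ for the base-$D$ logarithm of its cardinality. Thus $\dim W=2$.

Orient the edges of $\Z^d$ in the positive coordinate directions. For finite $V\subset\Z^d$, let $\cE(V)$ be the set of edges with an endpoint in $V$. Those with exactly one endpoint in $V$ form the set $\partial V$ of \emph{legs}. We endow $W^{\partial V}$ with the symplectic form
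\[
\sum_{e\in\partial V}\pm\,\omega(x_e,y_e),
\]
with the plus sign for legs pointing out of $V$. A subspace $L$ is \emph{Lagrangian} if $L=L^\perp$, in which case $\dim L=|\partial V|$. A \emph{tensor} at $v$ is a Lagrangian subspace $L_v\subset W^{\partial\{v\}}\cong W^{2d}$. We assume:
\begin{enumerate}
\item[(T1)] The tensors $(L_v)_{v\in\Z^d}$ are independent and identically distributed.
\item[(T2)] Their law is $(1-\eps)\mu_0+\eps\mu_1$, where $\mu_1$ is an arbitrary probability measure and the probability measure $\mu_0$ satisfies
\[
\mu_0(\{L:a\in L\})\le2D^{-2d}\qquad\text{for all }a\in W^{2d}\setminus\{0\}.
\]
\end{enumerate}

\subsection{Flows and the entropy}
For $x\in W^{\cE(V)}$ and $G\subset V$, we denote by $x|_G$ the restriction of $x$ to $\cE(G)$, and we put $x_v=x|_{\{v\}}$. The space of \emph{flows} is
\[
Z(V)=\{x\in W^{\cE(V)}:x_v\in L_v\text{ for all }v\in V\}.
\]
A \emph{network} is a finite set $V$ with a labelling $\partial V=A\sqcup B\sqcup F$. To it we associate
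\[
X=\{x\in Z(V):x|_B=0,\ x|_F\in\ell^F\},\qquad Y=\{x\in Z(V):x|_A=0,\ x|_F\in\ell^F\},
\]
the space $R=X\cap Y$, and the \emph{entropy}
\begin{equation}\label{eq:S}
S=|A|-\dim X|_A=|A|-\dim X+\dim R .
\end{equation}

\begin{rem}[Interpretation]
Modulo phases, the stabiliser group of a stabiliser state is a Lagrangian subspace \cite{Got}. Transposing the Pauli operators on incoming legs produces our signs. Perform Bell measurements on the inner edges, and measure the legs in $F$ in the computational basis. For every possible outcome, the resulting stabiliser group consists, modulo phases, of the restrictions to $A\cup B$ of the flows with $x|_F\in\ell^F$. By \cite{FCY}, the von Neumann entropy of $A$ and all its R\'enyi entropies equal $S\log D$. The proofs use only \eqref{eq:S}.
\end{rem}

\subsection{Localisation and rescaling}
An \emph{admissible domain} is a bounded Lipschitz domain $\Omega$ together with disjoint, relatively open sets $\Gamma_A,\Gamma_B\subset\partial\Omega$ whose relative boundaries are $\Hm$-negligible. For $G\subset\R^d$ put $G_N=NG\cap\Z^d$. Follow a leg of $\Omega_N$ from its inner endpoint until it first meets $N\partial\Omega$. Label it $A$ if this point lies in $N\Gamma_A$, label it $B$ if it lies in $N\Gamma_B$, and label it $F$ otherwise. Let $S_N$ be the entropy of this network.

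For a set $E\subset\Omega$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, define
\[
\cF(E)=\int_{\Omega\cap\partial^*E}\sigma(\nu_E)\,d\Hm+\int_{\Gamma_A}(1-\mathbf 1_E)\,\sigma(\nu_\Omega)\,d\Hm+\int_{\Gamma_B}\mathbf 1_E\,\sigma(\nu_\Omega)\,d\Hm .
\]

\subsection{Statement of the main result}

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge2$ and $0<\theta\le1/20$. There are $D_0<\infty$ and $\eps_0>0$, depending only on $d$ and $\theta$, such that the following holds under \emph{(T1)} and \emph{(T2)} with $D\ge D_0$ and $\eps\le\eps_0$. There is a deterministic norm $\sigma$ on $\R^d$ with
\begin{equation}\label{eq:bounds}
(1-10\theta)|\nu|_1\le\sigma(\nu)\le|\nu|_1
\end{equation}
such that, for every admissible domain, $\cF$ attains its minimum and
\[
N^{1-d}S_N\to\min\cF\qquad\text{as }N\to\infty .
\]
The convergence holds in probability, and almost surely if $d\ge3$.
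\end{theorem}

\begin{rem}[Scope]
We do not treat Haar-distributed tensors, small $D$, or the ensemble obtained by conditioning the tensors on a prescribed measurement outcome being possible. The simulations in \cite{YLFC} indicate that the surface tension vanishes for $d=D=2$.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{example}[Uniform tensors]
The symplectic group is transitive on non-zero vectors. A uniform Lagrangian therefore contains a given $a\ne0$ with probability $1/(D^{2d}+1)$, and Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main}. (The $o(N^{d-1})$ legs through the relative boundary of $\Gamma$ are irrelevant by Lemma~\ref{lem:surgery}.) Let $q>0$ be the probability that $L_v=\ell^{2d}$. Each leg of $A$ at such a vertex contributes a copy of $\ell$ to $X|_A$. Hence $\E S\le(1-q)|A|$, and \eqref{eq:sigma} below gives $\sigma\le(1-q)|\cdot|_1$.
\end{example}

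\begin{example}[Monitored Clifford circuits]
Take $e_1+\dots+e_d$ as the time direction, and apply at each vertex a uniform Clifford gate from the $d$ incoming to the $d$ outgoing legs. Then $L_v$ is the graph of a uniform symplectic map, and contains a given $a\ne0$ with probability at most $1/(D^{2d}-1)$. Measure each output independently with probability $\lambda$. Then (T2) holds with $\eps\le d\lambda$. Theorem~\ref{thm:main} thus gives the membrane formula for $D\ge D_0$ and $\lambda\le\eps_0/d$, in every space dimension $d-1\ge1$. The label $F$ on the initial time slice describes a product initial state. The label $B$ there describes a maximally mixed one.
\end{example}

\begin{example}[Planar convex domains]
Let $\Omega\subset\R^2$ be convex, and let $\Gamma_A,\Gamma_B$ be complementary arcs with endpoints $a,b$. The Gauss--Green formula and the triangle inequality for $\sigma$ show that the chord is optimal. Hence $S_N/N\to\sigma((b-a)^\perp)$.
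\end{example}

\begin{example}[Holographic entropy inequalities]
Divide $\partial\Omega$ into finitely many regions as above, and choose a minimiser for each union of regions. These minimisers cut $\Omega$ into finitely many pieces. Form a graph whose vertices are the pieces and the regions, and weight each edge by the integral of $\sigma$ over the common interface. The limiting entropies are the minimal cuts of this graph. They therefore lie in the holographic entropy cone of \cite{BNO}. In particular, the mutual information is monogamous up to $o(N^{d-1})$.
\end{example}

\section{Sketch of the proof of the main result}\label{sec:sketch}

\subsection{Upper bound}
To \emph{open} a set of vertices to $B$ means to delete it and to label the new legs $B$. If the set has no leg in $A$, this can only increase the entropy. Given a polyhedron $E$, we cover its boundary by thin cells and open everything else to $A$ or to $B$. The cells are independent, so the law of large numbers applies.

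\subsection{Lower bound}
We must locate regions which can be opened at cost $o(N^{d-1})$. Roughly, the \emph{wedge} $K_A$ consists of the points near which the flows in $X$ have a number of degrees of freedom of order $N^{d-1}$, not counting closed flows. Its complement can be opened to $B$. A Peierls argument shows that $K_A$ has finite perimeter.

The main point is that $K_A$ and $K_B$ do not overlap. Take a flow in $X$ and force it to vanish on a short segment $I$. Inside $K_A$ this creates a hole in its support. By symplectic duality, the proportion of such flows for which the hole closes up is at most a small multiple of $D^{\dim X|_I-\dim Y|_I}$. For flows in $Y$ the exponent has the opposite sign. For one of the two spaces the hole is therefore macroscopic, and $I$ is not in the bulk of the corresponding wedge.

We then blow up at points of $\partial^*K_A$ and open a plate on each side of the interface. This isolates a family of flat cells, whose entropies add up to nearly $\cF(K_A)N^{d-1}$.

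\section{Duality and surgery of networks}\label{sec:algebra}

This section is deterministic. For a subspace $U\subset W^{\partial V}$ put $Z_U(V)=\{x\in Z(V):x|_{\partial V}\in U\}$. Then $X=Z_U(V)$ and $Y=Z_{U^\perp}(V)$ for $U=W^A\oplus\ell^F$. The first lemma is standard linear symplectic reduction.

\begin{lemma}[Duality]\label{lem:dual}
Let $U\subset W^{\partial V}$ be a subspace.
\begin{enumerate}
\item[(i)] The space $Z(V)|_{\partial V}$ is Lagrangian.
\item[(ii)] $\dim Z_U(V)-\dim Z_{U^\perp}(V)=\dim U-|\partial V|$.
\item[(iii)] For $H\subset V$ there is a subspace $U_H\subset W^{\partial H}$, determined by $U$ and the tensors in $V\setminus H$, such that $Z_U(V)|_H=Z_{U_H}(H)$ and $Z_{U^\perp}(V)|_H=Z_{U_H^\perp}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be symplectic spaces and let $\Delta\subset P_2$ be Lagrangian. For a subspace $\cM\subset P_1\oplus P_2$, let $\cM_\Delta$ be the projection of $\cM\cap(P_1\oplus\Delta)$ to $P_1$. Its orthogonal complement in $P_1$ is
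\begin{equation}\label{eq:red}
P_1\cap\big(\cM\cap(P_1\oplus\Delta)\big)^\perp=P_1\cap(\cM^\perp+\Delta)=(\cM^\perp)_\Delta .
\end{equation}
For (i), split each inner edge into two halves, and let $P_2$ be the space of values on these halves. The two halves carry opposite signs, so the subspace $\Delta$ on which they agree is Lagrangian. Apply \eqref{eq:red} to $\cM=\bigoplus_{v\in V}L_v$.

For (iii), regard $\Z^d\setminus V$ as one more vertex, and argue in the same way with $\cM=U\oplus\bigoplus_{v\in V\setminus H}L_v$ and $P_1=W^{\partial H}$.

For (ii), let $L=Z(V)|_{\partial V}$. The left-hand side equals $\dim(U\cap L)-\dim(U^\perp\cap L)$. Now take dimensions in $(U\cap L)^\perp=U^\perp+L$.
\end{proof}

By (ii), $\dim X-\dim Y=|A|-|B|$, so $S$ is symmetric in $A$ and $B$. By (i), $X|_A$ is isotropic, so $0\le S\le|A|$. Clearly $S$ is additive over parts of $V$ which are not joined by an edge.

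\begin{lemma}[Surgery]\label{lem:surgery}
\leavevmode
\begin{enumerate}
\item[(i)] Relabelling the legs at one vertex, or deleting one vertex and labelling the new legs arbitrarily, changes $S$ by at most $6d$.
\item[(ii)] Changing the tensors in $H\subset V$ changes $S$ by at most $2|\partial H|$.
\item[(iii)] If $G\subset V$ has no leg in $A$, then opening $G$ to $B$ increases $S$ by the codimension of $\{x\in X:x|_G=0\}+R$ in $X$. The same holds with $(A,X)$ and $(B,Y)$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The flows in $X$ which vanish on all edges at the vertex are the same in both networks, and have codimension at most $4d$. Moreover $|A|$ changes by at most $2d$.

(ii) The flows in $X$ which vanish on $\partial H$ have codimension at most $2|\partial H|$. Their restrictions to $A$ form a space which does not depend on the tensors in $H$.

(iii) In the new network, $X$ and $R$ are replaced by $X'=\{x\in X:x|_G=0\}$ and $R\cap X'$, while $A$ is unchanged. The claim follows from \eqref{eq:S}.
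\end{proof}

Consider a partition $V=P_A\sqcup P_B\sqcup V_1\sqcup\dots\sqcup V_n$, where each $V_i$ is a network with its own labelling. We call an edge of $\cE(V)$ \emph{compatible} in each of the following cases:
\begin{itemize}
\item both endpoints lie in the same part;
\item it joins $V_i$ to $P_A$ (resp.\ $P_B$) and is labelled $A$ (resp.\ $B$) in $V_i$;
\item it is a leg of both $V$ and $V_i$, with the same label;
\item it is a leg of $V$ at $P_A$ (resp.\ $P_B$) and is not labelled $B$ (resp.\ $A$).
\end{itemize}

\begin{lemma}[Subadditivity]\label{lem:sub}
If $j$ edges are incompatible, then $S(V)\le\sum_iS(V_i)+24dj$.
\end{lemma}

\begin{proof}
Delete the at most $2j$ vertices of $V$ on incompatible edges. Label the new legs at $P_A$ by $A$ and those at $P_B$ by $B$. Then open the rest of $P_B$ to $B$ and the rest of $P_A$ to $A$, which does not decrease the entropy. What remains is a union of non-adjacent networks, obtained from the $V_i$ by deleting at most $2j$ vertices in total. Apply Lemma~\ref{lem:surgery}(i) to both sets of deletions.
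\end{proof}

\section{Peierls estimates for flows}\label{sec:peierls}

A vertex $v$ is \emph{active} for a flow $x$ if $x_v\ne0$. The connected components of the active set are the \emph{clusters} of $x$. A \emph{contour} is a pair $(T,\gamma)$, where $T\subset\Z^d$ is finite and non-empty, both $T$ and its complement are connected, and $\gamma\subset\partial T$ satisfies $|\gamma|\ge\frac34|\partial T|$.

With $C_d\ge1$ from Lemma~\ref{lem:count}, we fix
\[
\delta=\frac1{16C_d},\qquad D_0=\delta^{-4/\theta},\qquad \eps_0=(\delta/4)^{4d/\theta},
\]
and assume from now on that $D\ge D_0$ and $\eps\le\eps_0$.

\begin{lemma}\label{lem:expose}
Let $n\ge1$ and $M\subset\Z^d$ with $|M|\le n$. Consider a finite family of $W$-valued edge configurations, determined by the tensors outside $M$. With probability at least $1-\delta^n$, the proportion of its members satisfying $0\ne x_v\in L_v$ for all $v\in M$ is at most $D^{-2d|M|+\theta n}$.
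\end{lemma}

\begin{proof}
The probability that at least $\theta n/4d$ tensors in $M$ are drawn from $\mu_1$ is at most $2^n\eps^{\theta n/4d}$. Otherwise the conditional mean of the proportion is at most $2^nD^{-2d|M|+\theta n/2}$. By Markov's inequality, the claim fails with probability at most $2^n(\eps^{\theta n/4d}+D^{-\theta n/2})\le\delta^n$.
\end{proof}

In the next two lemmas we average over a single layer of tensors. All other tensors enter only through Lemma~\ref{lem:dual}, which is why no error of volume order appears.

\begin{lemma}[Boundary of the support]\label{lem:inner}
Let $Q\subset\Z^d$ be finite, $\gamma\subset\partial Q$, and $n\ge\max(1,|\partial Q|)$. Consider the flows in $Z(Q)$ which vanish on $\gamma$ and are active at the inner endpoints of $\gamma$. With probability at least $1-\delta^n$, they have at most $D^{|\partial Q|-2|\gamma|+\theta n}$ distinct restrictions to $\partial Q$.
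\end{lemma}

\begin{proof}
Let $M$ be the set of inner endpoints of $\gamma$, and let $Q'=Q\setminus M$. Let $a$, $b$ and $g$ be the numbers of edges inside $M$, from $M$ to $\Z^d\setminus Q$, and from $M$ to $Q'$. Then
\[
2d|M|=2a+b+g,\qquad|\partial Q'|=|\partial Q|-b+g .
\]
Consider the configurations on $\partial Q\cup\cE(M)$ which vanish on $\gamma$ and whose restriction to $\partial Q'$ lies in $Z(Q')|_{\partial Q'}$. By Lemma~\ref{lem:dual}(i) they form a space of dimension
\[
|\partial Q'|+2a+2(b-|\gamma|)=2d|M|+|\partial Q|-2|\gamma| .
\]
It is determined by the tensors in $Q'$, so Lemma~\ref{lem:expose} applies.
\end{proof}

\begin{lemma}[Holes in the support]\label{lem:outer}
Let $V$ be a network and $(T,\gamma)$ a contour with $|\partial T|=n$. Let $M$ be the set of outer endpoints of $\gamma$, and suppose that $H=T\cup M\subset V$. With probability at least $1-\delta^n$, the following holds for all $I\subset T$. The proportion of $x\in X$ which vanish on $\partial T\cup\cE(I)$ and are active on all of $M$ is at most $D^{-n/4-\dim Y|_I}$.
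\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} we have $X|_H=Z_{U_H}(H)$, where $U_H$ does not depend on the tensors in $H$, and
\[
\dim X|_H=\dim U_H-|\partial H|+\dim Y|_H .
\]
Let $J$ be the space of flows in $Z(T)$ which vanish on $\partial T\cup\cE(I)$. Extended by zero, they lie in the kernel of the surjection $Y|_H\to Y|_I$. Therefore
\begin{equation}\label{eq:denom}
\dim X|_H\ge\dim U_H-|\partial H|+\dim Y|_I+\dim J .
\end{equation}
Let $a$, $b$ and $g$ be the numbers of edges inside $M$, from $M$ to $\Z^d\setminus H$, and from $M$ to $T$. Then $2d|M|=2a+b+g$, $|\partial H|=b+n-g$ and $g\ge3n/4$. Consider the configurations on $\partial T\cup\cE(M)$ which vanish on $\partial T$ and whose restriction to $\partial H$ lies in $U_H$. They form a space of dimension at most
\[
\dim U_H+2a\le\dim U_H+2d|M|-|\partial H|-n/2 .
\]
An element of $X|_H$ with the stated properties is determined by such a configuration, with $0\ne x_v\in L_v$ on $M$, and an element of $J$. By Lemma~\ref{lem:expose}, with probability at least $1-\delta^n$ there are at most
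\[
D^{\dim U_H-|\partial H|-n/2+\theta n+\dim J}
\]
such elements. Divide by the cardinality of $X|_H$, and use \eqref{eq:denom} and $\theta\le1/4$.
\end{proof}

Now let $V=\Omega_N$ for an admissible domain. Put $k=\lceil\sqrt N\rceil$. We call a set of vertices \emph{large} if it has at least $k$ elements, and \emph{small} otherwise. For $x\in Z(V)$, let $Q_0$ be the union of the clusters which are large or incident to a leg of $V$. The \emph{coarse support} $Q(x)$ is the union of $Q_0$ and those small components of $\Z^d\setminus Q_0$ which lie in $V$.

We write $\Lambda_r(v)=(v+[-r,r]^d)\cap\Z^d$ and $c_0=(8d)^{-d}$.

\begin{prop}\label{prop:good}
Almost surely, the following statements hold for all large $N$, all integers $r\ge k$, and all $v$ with $\Lambda_{2r+1}(v)\subset V$. They also hold with $(A,X)$ and $(B,Y)$ exchanged.
\begin{enumerate}
\item[(P1)] A flow which vanishes on $\partial V$ has no large cluster.
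\item[(P2)] Any large cluster of a flow which contains $v$ has at least $c_0r^d$ vertices in $\Lambda_{2r}(v)$.
\item[(P3)] Let $I=\{v+je_1:0\le j<k\}$ and suppose that $\dim X|_I\le\dim Y|_I$. At least half of the $x\in X$ with $x|_I=0$ are inactive on a connected subset of $\Lambda_{2r}(v)$ which contains $I$ and has at least $c_0r^d$ vertices.
\item[(P4)] $|\partial Q(x)|\le3|\partial V|$ for all $x\in X$.
\item[(P5)] If $j$ edge-disjoint paths through $V$ join legs in $A$ to legs in $B$, then $S\ge j-|F|-5\theta|\partial V|$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1 (Contours).} By Lemma~\ref{lem:count}, at most $(2C_d)^n$ contours with $|\partial T|=n$ contain a given vertex. If $T$ is large, then $n\ge N^{1/4}$ by \eqref{eq:iso}. The quantity $|V|\sum_{n\ge N^{1/4}}8^{-n}$ is summable in $N$. By the Borel--Cantelli lemma we may thus assume the conclusions of Lemmas~\ref{lem:inner} and~\ref{lem:outer}, where applicable, for all contours with $T$ large and meeting $V$. For a contour, the bound in Lemma~\ref{lem:inner} is at most $D^{-n/2+\theta n}<1$, so no flow as in that lemma exists.

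For (P1), extend the flow by zero. Add to a large cluster the finite components of its complement, and call the result $T$. Then $(T,\partial T)$ is a contour of the excluded kind.

For (P2), choose a connected set of $k$ vertices of the cluster which contains $v$. Apply Lemma~\ref{lem:dich} to this set and to the active set. Its second alternative is excluded.

For (P3), apply Lemma~\ref{lem:dich} to $I$ and to the inactive set. In the second alternative there is a contour with $I\subset T\subset\Lambda_{2r}(v)$ such that $x$ vanishes on $\partial T$ and is active at the outer endpoints of $\gamma$. The flows with $x|_I=0$ form a proportion $D^{-\dim X|_I}$ of $X$. Among them, by Lemma~\ref{lem:outer}, the second alternative occurs for a proportion of at most
\[
D^{\dim X|_I-\dim Y|_I}\sum_{n\ge1}(2C_d)^nD^{-n/4}\le\sum_{n\ge1}8^{-n}<\frac12 .
\]

\emph{Step 2 (Counting coarse supports).} Let $\mathfrak B$ be the family of plaquette-connected sets $\partial T$ (see Appendix~\ref{app:lattice}), where the finite set $T$ either contains an endpoint of a leg of $V$, or is large and meets $V$. Let $\mathfrak Q$ be the family of sets $Q\subset V$ such that all plaquette components of $\partial Q$ belong to $\mathfrak B$.

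Every $Q=Q(x)$ lies in $\mathfrak Q$. Indeed, write a plaquette component of $\partial Q$ as $\partial T$, as in Lemma~\ref{lem:count}, and suppose that $T$ contains no endpoint of a leg of $V$. Then $T$ contains a component of $Q$ or of its complement which lies in $V$ and is not incident to a leg. By construction this component is large.

For large $N$, Lemma~\ref{lem:count} gives
\[
\sum_{\beta\in\mathfrak B}\delta^{|\beta|}\le2|\partial V|\sum_{n\ge1}16^{-n}+|V|\sum_{n\ge N^{1/4}}16^{-n}\le|\partial V| .
\]
Since a finite set is determined by its edge boundary,
\begin{equation}\label{eq:countQ}
\sum_{Q\in\mathfrak Q}\delta^{|\partial Q|}\le\prod_{\beta\in\mathfrak B}(1+\delta^{|\beta|})\le e^{|\partial V|}.
\end{equation}

\emph{Step 3 (Proof of (P4) and (P5)).} Put $A'=A\cup F$. Apply Lemma~\ref{lem:inner} to each $Q\in\mathfrak Q$, with $\gamma=\partial Q\setminus A'$ and $n=|\partial Q|+|\partial V|$. By \eqref{eq:countQ}, the total failure probability is at most $(e\delta)^{|\partial V|}$, which is summable in $N$.

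Let $x\in X$ with $Q(x)=Q$. Then $x$ is active at the inner endpoints of $\partial Q$, and it vanishes on $\gamma$ and on $\partial V\setminus\partial Q$. These flows therefore have at most
\begin{equation}\label{eq:number}
D^{|A'|-|\partial Q\triangle A'|+\theta(|\partial Q|+|\partial V|)}
\end{equation}
restrictions to $\partial V$. If such a flow exists, the exponent is non-negative. This gives $(1-\theta)|\partial Q|\le(2+\theta)|\partial V|$, and hence (P4).

By \eqref{eq:countQ}, at most $(e\delta^{-3})^{|\partial V|}\le D^{\theta|\partial V|}$ sets in $\mathfrak Q$ satisfy $|\partial Q|\le3|\partial V|$. Each path in (P5) contains an edge of $\partial Q\triangle A'$. Summing \eqref{eq:number} over these sets yields $\dim X|_A\le|A'|-j+5\theta|\partial V|$, which is (P5).
\end{proof}

\section{The cell formula and the homogenised surface tension}\label{sec:cell}

A \emph{cell} with centre $z$, unit normal $\nu$, side $r$ and half-height $h\le r$ is a set
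\[
\cC=\{z+y+t\nu:y\in\Sigma,\ |t|<h\},
\]
where $\Sigma\subset\nu^\perp$ is a relatively open cube of side $r$ centred at $0$. We make it an admissible domain by letting $\Gamma_A$ and $\Gamma_B$ be the parts of $\partial\cC$ where $t<0$ and $t>0$. Let $S(\cC)$ be the entropy of the network $\cC\cap\Z^d$.

\begin{defi}
For a unit vector $\nu$ we define
\begin{equation}\label{eq:sigma}
\sigma(\nu)=\inf_{\cC}\frac{\E S(\cC)+C_1hr^{d-2}}{r^{d-1}},
\end{equation}
where $\cC$ runs over the cells with normal $\nu$ and $r\ge h\ge10d$. We extend $\sigma$ to $\R^d$ by positive homogeneity.
\end{defi}

The constant $C_1=C_1(d)$ is fixed in the next proof. By definition, every cell satisfies
\begin{equation}\label{eq:mean}
N^{1-d}\,\E S(N\cC)\ge\sigma(\nu)r^{d-1}-C_1hr^{d-2}\qquad\text{for large }N .
\end{equation}

\begin{prop}[Polyhedral competitors]\label{prop:poly}
Let $\Omega$ be admissible, and let $E\subset\R^d$ be a bounded open polyhedron with $\Hm(\partial E\cap\partial\Omega)=0$. Almost surely,
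\[
\limsup_{N\to\infty}N^{1-d}S_N\le\int_{\Omega\cap\partial E}\sigma(\nu_E)\,d\Hm+C_\Omega\,\Hm\big((\Gamma_A\setminus E)\cup(\Gamma_B\cap E)\big).
\]
\end{prop}

\begin{proof}
We use the following count. Let $\Phi$ be a compact subset of a Lipschitz hypersurface. Comparing with the area of its $1/N$-neighbourhood in that hypersurface, we see that at most $(C\Hm(\Phi)+o(1))N^{d-1}$ edges meet $N\Phi$.

Fix $\eta>0$. Choose finitely many disjoint compact $(d-1)$-dimensional polytopes in $\Omega$, each in the relative interior of a face of $E$, which cover $\Omega\cap\partial E$ up to area $\eta$. Let $\Phi$ be one of them, with outer normal $\nu$. Choose a cell $\cC$ which attains \eqref{eq:sigma} up to $\eta$. Tile $N\Phi$, up to area $O(N^{d-2})$, by cubes of side $r+2d$ parallel to the base of $\cC$. For each tile, take an integer translate of $\cC$ whose centre is within $\sqrt d/2$ of the centre of the tile.

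For large $N$ all these translates are disjoint and lie in $N\Omega$. Use them as the networks $V_i$ in Lemma~\ref{lem:sub}. Put each remaining vertex in $P_A$ if it lies in $NE$, and in $P_B$ otherwise. There are three kinds of incompatible edges:
\begin{itemize}
\item Edges near the lateral faces of a translate, or crossing its tile outside the translate. There are at most $C(d)hr^{d-2}$ per tile, and we set $C_1=24d\,C(d)$.
\item Edges meeting the untiled part of $N(\overline\Omega\cap\partial E)$. There are at most $(C\eta+o(1))N^{d-1}$.
\item Legs labelled $A$ at $P_B$, or labelled $B$ at $P_A$. They meet $N\partial\Omega$ within distance $1$ of the complement of $NE$, or of $NE$, respectively. The count above bounds their contribution by the last term in the claim.
\end{itemize}
For each $\Phi$, the entropies of the translates are bounded, independent copies of $S(\cC)$. Their number is of order $N^{d-1}$ and at most $\Hm(\Phi)(N/r)^{d-1}$. Apply Hoeffding's inequality and the Borel--Cantelli lemma, and let $\eta\to0$.
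\end{proof}

\begin{lemma}\label{lem:norm}
The function $\sigma$ is a norm and satisfies \eqref{eq:bounds}.
\end{lemma}

\begin{proof}
It is even because $S$ is symmetric. The upper bound follows from $S(\cC)\le|A|\le|\nu|_1r^{d-1}+Chr^{d-2}$.

Take a cell with $r=1$. For large $N$, the network $\cC_N$ has at most $(2|\nu|_1+Ch)N^{d-1}$ legs, of which $O(N^{d-2})$ are labelled $F$. At least $(|\nu|_1-Ch)N^{d-1}$ coordinate lines join its bottom face to its top face. By (P5),
\[
\liminf_{N\to\infty}N^{1-d}S(N\cC)\ge(1-10\theta)|\nu|_1-Ch .
\]
Proposition~\ref{prop:poly}, applied with a flat interface, bounds the left-hand side by $\sigma(\nu)$. Letting $h\to0$ proves \eqref{eq:bounds}.

Finally, let $\nu=\xi_1+\xi_2$ with $\xi_1,\xi_2$ linearly independent. In the plane they span, consider the zigzag with alternating steps $s\xi_1^\perp$ and $s\xi_2^\perp$. Extend it constantly in the other directions. Inside the cell, the faces with normal $\xi_i/|\xi_i|$ have total area $|\xi_i|+O(s)$, and the surface stays within $O(s)$ of the mid-plane. After a small translation, Proposition~\ref{prop:poly} applies to the region below it. Take expectations, which is allowed as $N^{1-d}S(N\cC)$ is bounded, and let $s\to0$. With \eqref{eq:mean} we obtain $\sigma(\nu)-C_1h\le\sigma(\xi_1)+\sigma(\xi_2)$. Let $h\to0$.
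\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
For every cell, $N^{1-d}(S(N\cC)-\E S(N\cC))\to0$ in probability. The convergence is almost sure if $d\ge3$.
\end{lemma}

\begin{proof}
For $d\ge3$, Lemma~\ref{lem:surgery}(ii) and the bounded differences inequality show that a deviation of size $tN^{d-1}$ has probability at most $2\exp(-ct^2N^{d-2})$. For $d=2$, let $H$ be the intersection of $\cC_N$ with a lattice square of side $s$. By convexity $|\partial H|\le4s$. Hence Lemma~\ref{lem:var} applies to $S(N\cC)/8$.
\end{proof}

\section{Entanglement wedges}\label{sec:wedge}

Fix an admissible domain, a realisation for which Proposition~\ref{prop:good} holds, and a sequence $N\to\infty$. Let $R_N^0\subset R_N$ be the space of flows which vanish on $\partial\Omega_N$. For $G\Subset\Omega$ put
\[
\cN_N(G)=\{x\in X_N:x|_{G_N}=0\}+R_N^0,\qquad\kappa_N(G)=\dim X_N-\dim\cN_N(G).
\]
Then $0\le\kappa_N(G)\le2|\partial\Omega_N|=O(N^{d-1})$. By Lemma~\ref{lem:surgery}(iii), for large $N$,
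\begin{equation}\label{eq:cost}
\text{opening $G_N$ to $B$ increases the entropy by at most $\kappa_N(G)$.}
\end{equation}
Pass to a subsequence along which $\kappa(G)=\lim N^{1-d}\kappa_N(G)$ exists for all rational open cubes $G\Subset\Omega$, and likewise with $Y$ in place of $X$.

\begin{defi}
The \emph{wedge} $K_A$ is the complement in $\Omega$ of the union of all rational open cubes $G\Subset\Omega$ with $\kappa(G)=0$. The wedge $K_B$ is defined in the same way from $Y$.
\end{defi}

Further subsequences do not change the wedges. We write $\square_\rho(z)=z+(-\rho,\rho)^d$ and $c_1=3^{-d}c_0$. For subsets of $\R^d$, $|\cdot|$ denotes Lebesgue measure.

\begin{prop}[Structure of the wedges]\label{prop:wedge}
The following statements hold, as do their analogues for $K_B$.
\begin{enumerate}
\item[(i)] If $G\subset\Omega\setminus K_A$ is compact, then $\kappa_N(G)=o(N^{d-1})$.
\item[(ii)] The set $K_A$ has finite perimeter. If $z\in K_A$ and $\square_\rho(z)\Subset\Omega$, then $|K_A\cap\square_\rho(z)|\ge c_1\rho^d$.
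\item[(iii)] $|K_A\cap K_B|=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1 (Proof of (i)).} Let $G'\Subset G\Subset\Omega$ with $G$ open. For large $N$ and $x\in X_N$ we claim that
\begin{equation}\label{eq:null}
x\in\cN_N(G)\ \Longrightarrow\ \text{no large cluster of $x$ meets }G'_N\ \Longrightarrow\ x\in\cN_N(G').
\end{equation}
A large cluster meeting $G'_N$ contains a connected set of $k$ vertices in $G_N$. If $x$ agrees on $G_N$ with an element of $R_N^0$, this contradicts (P1). For the second implication, a small cluster meeting $G'_N$ is not incident to a leg. The part of $x$ on this cluster thus belongs to $R_N^0$ and can be subtracted.

Cover the compact set in (i) by finitely many open cubes $G_i'\Subset G_i$ with $\kappa(G_i)=0$. By \eqref{eq:null}, $\bigcap_i\cN_N(G_i)\subset\cN_N(G)$, which proves (i).

\emph{Step 2 (Generic flows).} Call a sequence $x_N\in X_N$ \emph{generic} if, for each rational cube with $\kappa(G)>0$, we have $x_N\notin\cN_N(G)$ for large $N$. Let $X_N'\subset X_N$ be subspaces of codimension $o(N^{d-1})$. If $\kappa(G)>0$, then the codimension of $X_N'\cap\cN_N(G)$ in $X_N'$ tends to infinity. By a diagonal argument, a generic sequence can therefore be chosen from any sets which contain at least half of $X_N'$.

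Let $(x_N)$ be generic. By (P4), the sets $N^{-1}(Q(x_N)+[0,1)^d)$ have bounded perimeter. Along a subsequence they converge in $L^1$ to a set $E\subset\Omega$ of finite perimeter. We claim that
\begin{equation}\label{eq:density}
|E\cap\square_\rho(z)|\ge c_1\rho^d\qquad\text{whenever }z\in K_A\text{ and }\square_\rho(z)\Subset\Omega .
\end{equation}
Take a rational cube $G$ with $z\in G\subset\square_{\rho/4}(z)$. Then $\kappa(G)>0$, so by \eqref{eq:null} a large cluster of $x_N$ meets $G_N$. Now (P2) with $r=\lfloor\rho N/3\rfloor$ gives \eqref{eq:density}. By the Lebesgue density theorem,
\begin{equation}\label{eq:incl}
|K_A\setminus E|=0 .
\end{equation}

\emph{Step 3 (Proof of (ii)).} By (i), we can exhaust the open set $\Omega\setminus K_A$ by compact sets $G^{(N)}$ so slowly that $X_N'=\cN_N(G^{(N)})$ has codimension $o(N^{d-1})$. Choose a generic sequence $x_N\in X_N'$. Every vertex of $Q(x_N)$ is within distance $2k$ of a large cluster or of a leg. By \eqref{eq:null}, $N^{-1}Q(x_N)$ eventually avoids each compact subset of $\Omega\setminus K_A$. Together with \eqref{eq:incl}, this shows that $E=K_A$ up to a null set. Thus (ii) follows from \eqref{eq:density}.

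\emph{Step 4 (Proof of (iii)).} Suppose that both wedges have density one at some $z\in\Omega$. Let $I_N$ be the segment in (P3) at $v=\lfloor Nz\rfloor$. By symmetry, and after passing to a subsequence, we may assume that $\dim X_N|_{I_N}\le\dim Y_N|_{I_N}$. The space $X_N'=\{x\in X_N:x|_{I_N}=0\}$ has codimension at most $4dk=o(N^{d-1})$.

Fix a small $\rho$ and let $r=\lfloor\rho N/3\rfloor$. By Step 2 there is a generic sequence $x_N\in X_N'$ which satisfies the conclusion of (P3). The inactive set obtained there is large and connected, so it is disjoint from $Q(x_N)$. In the limit, $|\square_\rho(z)\setminus E|\ge c_1\rho^d$. By \eqref{eq:incl},
\[
|\square_\rho(z)\setminus K_A|\ge c_1\rho^d .
\]
Since $\rho$ is arbitrarily small, this contradicts the choice of $z$.
\end{proof}

\section{The upper bound}\label{sec:ub}

We use the relaxation theorem for the anisotropic total variation with Dirichlet data \cite{Mol}. Let $\Omega$ be a bounded Lipschitz domain, $\sigma$ a norm, $u\in BV(\Omega)$ and $g\in L^1(\partial\Omega)$. Then there are $u_j\in W^{1,1}(\Omega)$ with trace $g$ such that $u_j\to u$ in $L^1$ and
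\[
\int_\Omega\sigma(\nabla u_j)\,dx\to\int_\Omega\sigma(Du)+\int_{\partial\Omega}|u-g|\,\sigma(\nu_\Omega)\,d\Hm .
\]

\begin{prop}\label{prop:ub}
Almost surely, $\limsup_{N\to\infty}N^{1-d}S_N\le\inf\cF$.
\end{prop}

\begin{proof}
Let $E\subset\Omega$ have finite perimeter, and let $\eta>0$. Apply the relaxation theorem to $u=\mathbf 1_E$, with $g=1$ on $\Gamma_A$, $g=0$ on $\Gamma_B$, and $g=\mathbf 1_E$ elsewhere. Continuous, piecewise affine functions with compact support in $\R^d$ are dense in $W^{1,1}(\Omega)$, and the trace is continuous. So there is such a function $w$ with
\[
\int_\Omega\sigma(\nabla w)\,dx+C_\Omega\int_{\Gamma_A}|1-w|\,d\Hm+C_\Omega\int_{\Gamma_B}|w|\,d\Hm\le\cF(E)+\eta .
\]
For almost every $t\in(0,1)$, Proposition~\ref{prop:poly} applies to the polyhedron $\{w>t\}$. By the coarea formula, the resulting bound has integral over $t$ at most $\cF(E)+\eta$. Choose $t$ accordingly. Then let $\eta\to0$ along a minimising sequence of sets $E$.
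\end{proof}

\section{The lower bound}\label{sec:lb}

For a cell $\cC$, define the \emph{plates}
\[
\cC^\pm=\{z+y\pm t\nu:y\in\overline\Sigma,\ h\le t\le2h\}.
\]
Let $\widehat\cC^\pm$ be their closed $h/2$-neighbourhoods. Let $\widehat\cC$ be the closed cube of side $r+2h$ with the same centre and axes as $\cC$. It contains $\widehat\cC^\pm$ if $h\le r/10$.

Fix a countable family $\mathfrak C$ of cells which is dense with respect to centre, axes, side and height. Let $G\subset\Omega$ be a finite disjoint union of plates of cells in $\mathfrak C$. Then $(\Omega\setminus G,\Gamma_A,\Gamma_B\cup\partial G)$ is admissible, and for large $N$ its network is obtained from $\Omega_N$ by opening $G_N$ to $B$. Almost surely, Proposition~\ref{prop:good} holds for $\Omega$ and for all these countably many domains.

By \eqref{eq:mean} and Lemma~\ref{lem:conc}, every sequence $N\to\infty$ has a subsequence along which, almost surely,
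\begin{equation}\label{eq:cells}
\liminf_N N^{1-d}S(N\cC)\ge\sigma(\nu)r^{d-1}-C_1hr^{d-2}\qquad\text{for all }\cC\in\mathfrak C .
\end{equation}
For $d\ge3$ no extraction is needed. Fix such a realisation. Pass to a further subsequence along which $N^{1-d}S_N$ tends to its lower limit and the wedge $K=K_A$ is defined. We shall prove that
\begin{equation}\label{eq:lb}
\lim_NN^{1-d}S_N\ge\cF(K).
\end{equation}
Together with Proposition~\ref{prop:ub}, this shows that $K$ minimises $\cF$ and that $N^{1-d}S_N\to\min\cF$ almost surely along the first subsequence. In view of Lemma~\ref{lem:norm}, Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of \eqref{eq:lb}]
We may assume that $\cF(K)>0$. Fix a small $\eta>0$. Below, $C$ depends only on $d$.

\emph{Step 1 (Blow-up).} Call the upper plate of a cell \emph{clean} if
\[
\widehat\cC^+\subset\Omega\quad\text{and}\quad|\widehat\cC^+\cap K|<c_1(h/4d)^d .
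\]
Call the lower plate \emph{clean} if
\[
\widehat\cC^-\subset\Omega\quad\text{and}\quad|\widehat\cC^-\setminus K|<c_1(h/4d)^d .
\]
A cell is \emph{adapted} if one of the following holds:
\begin{enumerate}
\item[(a)] both plates are clean and $\widehat\cC\subset\Omega$;
\item[(b)] the upper plate is clean, $\cC^-\cap\overline\Omega=\emptyset$, and $\widehat\cC\cap\partial\Omega\subset\Gamma_A$;
\item[(c)] the lower plate is clean, $\cC^+\cap\overline\Omega=\emptyset$, and $\widehat\cC\cap\partial\Omega\subset\Gamma_B$.
\end{enumerate}
These conditions are stable under small perturbations of the cell.

We have $\cF(K)=\int_\Xi\sigma(\nu)\,d\Hm$, where $\Xi$ is the rectifiable set
\[
\Xi=(\Omega\cap\partial^*K)\cup\{z\in\Gamma_A:\mathbf 1_K(z)=0\}\cup\{z\in\Gamma_B:\mathbf 1_K(z)=1\},
\]
and $\nu$ equals $\nu_K$, $-\nu_\Omega$ and $\nu_\Omega$ on the three parts. We use the standard blow-up properties at $\Hm$-almost every $z\in\Xi$ \cite[Chapters 2 and 3]{AFP}. On the first part, the rescalings of $K$ converge locally in $L^1$ to a half-space. On the other two, $\partial\Omega$ is differentiable and the trace is attained in mean. On all three, the rescalings of the measure $\sigma(\nu)\Hm\llcorner\Xi$ converge to $\sigma(\nu(z))$ times the area measure of the tangent plane.

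At such a point, consider cells with centre $z$, normal $\nu(z)$ and $h=\eta r$. They are adapted for small $r$, and
\[
r^{1-d}\int_{\Xi\cap\widehat\cC}\sigma(\nu)\,d\Hm\to(1+2\eta)^{d-1}\sigma(\nu(z))\qquad\text{as }r\to0 .
\]
Morse's covering theorem \cite{FL} states that a fine cover by closed centred cubes, of arbitrary orientation, has a countable disjoint subfamily covering almost everything for a given Radon measure. Apply it to the cubes $\widehat\cC$, keep finitely many, and perturb them slightly. We obtain adapted cells $\cC_1,\dots,\cC_n\in\mathfrak C$, with disjoint cubes $\widehat\cC_i$ and $h_i\le2\eta r_i$, such that
\begin{equation}\label{eq:cover}
\sum_i\sigma(\nu_i)r_i^{d-1}\ge(1-C\eta)\,\cF(K).
\end{equation}

\emph{Step 2 (Opening the upper plates).} Let $G^+$ be the union of the clean upper plates. By Proposition~\ref{prop:wedge}(ii) with $\rho=h_i/4d$, it is disjoint from $K$. Hence $\kappa_N(G^+)=o(N^{d-1})$. Open $G_N^+$ to $B$, and mark the objects of the new network by a prime. By \eqref{eq:cost},
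\[
S_N\ge S_N'-o(N^{d-1}).
\]
Pass to a subsequence along which the new wedges $K_A'$ and $K_B'$ are defined. We claim that $K\subset K_A'$. Indeed, $X_N'=\{x\in X_N:x|_{G_N^+}=0\}$. For $G\Subset\Omega\setminus G^+$ we have $\cN_N'(G)\subset X_N'\cap\cN_N(G)$ and $X_N'+\cN_N(G)\supset\cN_N(G^+)$. Therefore
\[
\kappa_N'(G)\ge\dim\big(X_N'+\cN_N(G)\big)-\dim\cN_N(G)\ge\kappa_N(G)-\kappa_N(G^+).
\]
Thus $\kappa'(G)\ge\kappa(G)$ for all rational cubes $G\Subset\Omega\setminus G^+$, which proves the claim.

\emph{Step 3 (Opening the lower plates).} Proposition~\ref{prop:wedge}(iii) for the new network now gives $|K_B'\cap K|=0$. For a clean lower plate it follows that
\[
|K_B'\cap\widehat\cC_i^-|\le|\widehat\cC_i^-\setminus K|<c_1(h_i/4d)^d .
\]
Since $\widehat\cC_i^-\subset\Omega\setminus G^+$, Proposition~\ref{prop:wedge}(ii) shows that this plate is disjoint from $K_B'$. Open all clean lower plates to $A$. By Proposition~\ref{prop:wedge}(i) and \eqref{eq:cost}, with $A$ and $B$ exchanged, the resulting entropy $S_N''$ satisfies
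\[
S_N\ge S_N''-o(N^{d-1}).
\]

\emph{Step 4 (Separating the cells).} Delete the vertices of $N\cC_i$ within distance $1$ of its lateral faces. For large $N$ there are at most $C\eta r_i^{d-1}N^{d-1}$ of them. Let $V_i$ be the set of remaining vertices of the network in $N\cC_i$. No edge joins $V_i$ to the rest of the network. By Lemma~\ref{lem:surgery}(i), additivity, and the non-negativity of the entropy of the rest,
\[
S_N''\ge\sum_i\big(S(V_i)-C\eta r_i^{d-1}N^{d-1}\big).
\]
We compare $V_i$ with the network of the cell $N\cC_i$. In case (a) they differ only by deletions and relabellings near the lateral faces. In case (b), up to such changes, $V_i$ arises by opening the vertices outside $N\Omega$ to $A$. These vertices have no leg through the top face, because $\widehat\cC_i^+\subset\Omega$. So the opening does not decrease the entropy. Case (c) is symmetric. In all cases,
\[
S(V_i)\ge S(N\cC_i)-C\eta r_i^{d-1}N^{d-1}.
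\]
Using \eqref{eq:cells}, the bound $\sigma(\nu_i)\ge1/2$, and \eqref{eq:cover}, we conclude that
\[
\lim_NN^{1-d}S_N\ge\sum_i\big(\sigma(\nu_i)-C\eta\big)r_i^{d-1}\ge(1-C\eta)\,\cF(K).
\]
Letting $\eta\to0$ proves \eqref{eq:lb}.
\end{proof}

\appendix

\section{Lattice geometry}\label{app:lattice}

We use the edge-isoperimetric inequality in the form
\begin{equation}\label{eq:iso}
|\partial T|\ge|T|^{1-1/d}\qquad\text{for finite }T\subset\Z^d .
\end{equation}
Two edges are \emph{plaquette-adjacent} if they lie on a common unit square. This defines plaquette-connected sets and plaquette components. The next lemma is standard; compare \cite{Tim}.

\begin{lemma}\label{lem:count}
Let $Q\subset\Z^d$ be finite. Each plaquette component of $\partial Q$ equals $\partial T$, where $T$ is finite and is a union of components of $Q$ and of $\Z^d\setminus Q$. In particular, $\partial T$ is plaquette-connected for every contour $(T,\gamma)$. There is $C_d\ge1$ such that at most $C_d^n$ finite sets containing a given vertex have a plaquette-connected boundary of $n$ edges.
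\end{lemma}

\begin{proof}
The set $\partial Q$ meets each unit square in an even number of edges, and hence so does each of its plaquette components $\beta$. Unit squares generate the cycle space of $\Z^d$, so $\beta=\partial T$ for some $T$. Since $d\ge2$, we may take $T$ finite. No edge of $\beta$ lies inside a component of $Q$ or of its complement, so $T$ is a union of such components.

If $v\in T$, then both half-lines from $v$ in the directions $\pm e_1$ contain an edge of $\partial T$. If $\partial T$ is plaquette-connected with $n$ edges, these edges are within distance $2n$ of $v$. In a graph of bounded degree, the number of connected sets of size $n$ through a given element is at most exponential in $n$.
\end{proof}

The following is a discrete form of De Giorgi's density argument.

\begin{lemma}\label{lem:dich}
Let $P\subset\Z^d$, let $r\ge1$ be an integer, and let $I\subset P\cap\Lambda_r(v)$ be connected and non-empty. At least one of the following holds.
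\begin{enumerate}
\item[(i)] The component of $I$ in $P\cap\Lambda_{2r}(v)$ has at least $(r/8d)^d$ vertices.
\item[(ii)] There is a contour $(T,\gamma)$ with $I\subset T\subset\Lambda_{2r}(v)$ such that all inner endpoints of $\partial T$ lie in $P$ and no outer endpoint of $\gamma$ lies in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le s\le2r$, let $P_s$ be the component of $I$ in $P\cap\Lambda_s(v)$, and put $f(s)=|P_s|$. Let $T_s\subset\Lambda_s(v)$ be the union of $P_s$ and the finite components of its complement. Let $\gamma_s$ consist of the edges of $\partial T_s$ whose outer endpoint is not in $P$. The other edges of $\partial T_s$ leave $\Lambda_s(v)$. For $s<2r$ they end at distinct vertices of $P_{s+1}\setminus P_s$. If (ii) fails, then \eqref{eq:iso} gives
\[
f(s+1)-f(s)\ge\tfrac14|\partial T_s|\ge\tfrac14f(s)^{1-1/d}.
\]
Since $(1+t)^{1/d}\ge1+t/2d$ on $[0,1]$, we obtain $f(s+1)^{1/d}\ge f(s)^{1/d}+1/(8d)$. Summing over $s$ gives (i).
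\end{proof}

\section{A variance estimate in the plane}

For $d=2$, bounded differences only give a variance of order $N^2$. The next lemma improves this to $o(N^2)$.

\begin{lemma}\label{lem:var}
Let $\mathfrak F_j$ be the class of functions of the tensors in $\{1,\dots,2^j\}^2$ with the following property: changing the tensors in any dyadic subsquare of side $s\le2^j$ changes the value by at most $s$. Then
\[
a_j:=4^{-j}\sup_{f\in\mathfrak F_j}\operatorname{Var}f\to0\qquad\text{as }j\to\infty .
\]
\end{lemma}

\begin{proof}
Let $f\in\mathfrak F_j$ and $i\le j$. Reveal the $4^{j-i}$ dyadic squares of side $2^i$ one by one, and consider the Doob martingale of $f$. Given the past, each increment is a translate of a centred member of $\mathfrak F_i$. It is thus bounded by $2^i$, and its conditional variance is at most $4^ia_i$. Summing gives $a_j\le a_i$, so $a_j$ decreases to a limit $a$.

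Take $j=2i$, and choose $f_j\in\mathfrak F_j$ with $4^{-j}\operatorname{Var}f_j\to a$. The martingale of $2^{-j}(f_j-\E f_j)$ has increments bounded by $2^{-i}$. The sum of its conditional variances is at most $a_i\to a$, and the mean of this sum tends to $a$. So the sum converges to $a$ in probability. Under these two conditions, the martingale central limit theorem \cite[Corollary 3.1]{HH} shows that $2^{-j}(f_j-\E f_j)$ converges in law to a centred Gaussian of variance $a$. These variables are bounded by $1$, so $a=0$.
\end{proof}

\end{document}
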